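\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{The density of states of waves in Poisson media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Do light and elastic waves in a random polycrystal have a density of states?
We show that they do, at all non-zero frequencies and whatever the contrast and
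anisotropy of the grains. For every symmetric hyperbolic system of constant rank
in a Poisson--Voronoi medium, or in a Boolean medium with random radii, the
integrated density of states is absolutely continuous away from zero, with local
modulus of continuity $\delta\log^d(1/\delta)$. The same holds for the Neumann
Laplacian on Voronoi and Boolean percolation clusters, unlike on the lattice.

\medskip\noindent\textbf{MSC2020 classes:} 82B44; 47B80; 60G55; 35Q61
\end{abstract}

\section{Introduction}

The integrated density of states of a random medium counts its modes of
vibration, per unit volume, below a given frequency. Its existence is well
understood \cite{PF}. Its regularity is more delicate, and the basic question is
whether it is the integral of a function, the \emph{density of states}. Wegner
\cite{Weg} answered this for the Anderson model by bounding the mean number of
eigenvalues in a short interval, and such bounds now carry his name. For
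Schr\"odinger operators on $\R^d$, see \cite{CHN,HKNSV,CHK} for alloy-type
potentials, and \cite{BK} for log-H\"older continuity with arbitrary bounded
potentials when $d\le3$.

For acoustic, elastic and electromagnetic waves the disorder sits in the leading
coefficients, and much less is known. The Wegner estimates of Figotin and Klein
\cite{FK1,FK2}, Stollmann \cite{Sto}, Combes, Hislop and Tip \cite{CHT} and Klein
and Koines \cite{KK} concern a periodic medium perturbed monotonically by
independent, continuously distributed amplitudes. They need the perturbations to
cover space or the frequency to lie in a gap of the periodic medium; see also
\cite{LPPV} for random metrics. Dicke and Veseli\'c \cite{DV,Dic} removed the
covering condition for scalar equations with Lipschitz coefficients, using unique
continuation. The resulting bound is quadratic in the volume, so it gives no
information on the density of states. No result can hold for all stationary
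media: rough anisotropic coefficients may admit compactly supported
eigenfunctions \cite{Fil,Dem}, and repeating them periodically produces a jump.

These works leave out the standard models of a heterogeneous material, such as a
polycrystal made of randomly rotated grains of one crystal, or a random mixture
of two phases. There the coefficients are discontinuous, there is no amplitude to
average over, and the phases need not be ordered. To our knowledge, even the
continuity of the integrated density of states has not been proved for the
Maxwell or elasticity system in such media. Here we prove its absolute continuity
when the grains are generated by a Poisson process.

We also treat percolation clusters. On the lattice, their integrated density of
states has jumps \cite{CCFST,Ves}. For a continuum model, its behaviour at low
energy was studied in \cite{KN}.

\subsection{Framework}

Fix $d\ge2$, $\lambda>0$, a standard probability space $(\M,\gamma)$ of
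\emph{materials}, and a probability density $g$ on $(0,1]$ of bounded variation.
Let $\eta$ be a Poisson process on $\R^d\times(0,\infty)\times\M$ with intensity
$dx\otimes\mu$, where
\[
\mu=\lambda\,g(r)\,dr\otimes\gamma .
\]
Each point $(x,r,m)$ of $\eta$ carries a \emph{grain} of material $m$. In the
\emph{Voronoi model} the grain is the closed Voronoi cell of $x$, and $r$ plays
no role. In the \emph{Boolean model} it is the closed ball $B(x,r)$. We consider
two kinds of operators, both denoted by $W$.

\paragraph{Waves.}
Let $D_1,\dots,D_d$ be Hermitian matrices of a common size such that the rank of
$D(k)=\sum_jk_jD_j$ is the same for all $k\in\R^d\setminus\{0\}$. Put
$D=-i\sum_jD_j\partial_j$. Fix $\Lambda\ge1$ and a measurable map $\mathsf a$
from finite multisets of materials to Hermitian matrices, with
$\Lambda^{-1}\le\mathsf a\le\Lambda$. Set
\[
A(y)=\mathsf a(\text{materials of the grains containing }y),
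\qquad W=A^{-1/2}DA^{-1/2}.
\]
The operator $W$ is self-adjoint on $A^{1/2}\,\mathrm{Dom}(D)$, and it governs
the system $A\partial_tw+\sum_jD_j\partial_jw=0$. The main examples are the
following.
\begin{itemize}
\item[(i)] \emph{Maxwell's equations} ($d=3$): $D(k)(E,H)=(-k\times H,k\times E)$
has rank $4$. The blocks of $A$ are the permittivity and permeability tensors.
\item[(ii)] \emph{Elasticity}: for a vector $v$ and a symmetric matrix $\sigma$,
$D(k)(v,\sigma)=-(\sigma k,\mathrm{sym}(k\otimes v))$ has rank $2d$. The blocks
of $A$ are the mass density and the compliance tensor.
\item[(iii)] \emph{Acoustics}: $D(k)(p,v)=(k\cdot v,pk)$ has rank $2$. The blocks
of $A$ are the compressibility and the mass density.
\end{itemize}

\paragraph{Clusters.}
Fix a measurable set $\M_0\subset\M$, and let $\OO$ be the interior of the union
of the grains with material in $\M_0$. Here $W$ is the square root of the Neumann
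Laplacian of $\OO$, defined by the form $\int_\OO|\nabla u|^2$ on $H^1(\OO)$. We
extend $W$ by $0$ on $L^2(\OO^c)$.

\medskip
In both cases the \emph{density of states measure} is
\[
\nu(S)=\E\Tr\big[\1_{[0,1]^d}\,\1_S(|W|)\,\1_{[0,1]^d}\big],
\qquad S\subset(0,\infty)\text{ Borel}.
\]
Zero is excluded because $W$ generally has an infinite-dimensional kernel.

For real $L\ge1$, the same construction on the torus $\T_L=\R^d/L\Z^d$ gives an
operator $W_L$. Its grains are those of the periodic extension of the
configuration, and the empty configuration has no grain. Write
$\nu_L(S)=L^{-d}\,\E\Tr\1_S(|W_L|)$.

\subsection{Results}

Let $|S|$ denote Lebesgue measure, and put
\[
\psi(\delta)=\delta\log^d(e^d+1/\delta),\qquad\psi(0)=0 .
\]
This function is continuous and increasing, and $\psi(\delta)\ge\delta$. We state
one theorem for each kind of operator.

\begin{theorem}[waves]\label{thm:waves}
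Consider waves in the Voronoi or the Boolean model. For all $0<a<b$ there is
$C<\infty$ such that, for every Borel set $S\subset(a,b)$ and every $L\ge1$,
\begin{equation}\label{eq:main}
\nu(S)\le C\psi(|S|)
\qquad\text{and}\qquad
\int_L^{2L}\nu_\ell(S)\,\frac{d\ell}{\ell}\le C\psi(|S|).
\end{equation}
\end{theorem}

\begin{theorem}[clusters]\label{thm:clusters}
The bounds \eqref{eq:main} also hold for clusters in the Voronoi or the Boolean
model, for every $\lambda$ and $\M_0$.
\end{theorem}

In particular $\nu$ has a density $f$. Taking $S=\{f>t\}\cap(a,b)$ in
\eqref{eq:main} gives $|S|\le Ce^{-ct^{1/d}}$, so
$f\in L^p_{\rm loc}(0,\infty)$ for every $p<\infty$. The second bound in
\eqref{eq:main} is a Wegner estimate that is linear in the volume.

Theorem~\ref{thm:clusters} is false for balls of a fixed radius, since isolated
balls create atoms. For waves, a fixed radius can be allowed under a sign
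condition. It is satisfied, for instance, by air holes in a dielectric.

\begin{theorem}[identical inclusions]\label{thm:fixed}
Consider waves in the Boolean model with all radii equal to $1$, that is,
$\mu=\lambda\delta_1\otimes\gamma$. Suppose that $\mathsf a$ is non-increasing
with respect to inclusion of multisets. Then \eqref{eq:main} holds.
\end{theorem}

\begin{remark}
The average over $\ell$ in \eqref{eq:main} cannot be dropped in this generality:
$\mathsf a$ may be constant, and then $\nu_\ell$ is purely atomic. We do not know
whether the logarithm in $\psi$ can be removed.
\end{remark}

\paragraph{Organisation of the paper}
Section~\ref{sec:prelim} collects standard tools. In Section~\ref{sec:key} we
show that a shift of the frequency amounts to a change of the intensity and of
the volume. Section~\ref{sec:proofs} bounds the effect of one additional grain on
the spectrum and deduces Theorems~\ref{thm:waves} and~\ref{thm:clusters}.
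Theorem~\ref{thm:fixed} is proved in Section~\ref{sec:fixed}, and
Section~\ref{sec:questions} lists open questions.

\section{Background and preliminaries}\label{sec:prelim}

Fix $0<a<b$. Constants $c,C>0$ may depend on $d,D,\Lambda,\lambda,g,a,b$, but not
on $L$ or $S$. A \emph{medium}, on $\R^d$ or on a torus, is a measurable matrix
field $\Lambda^{-1}\le A\le\Lambda$ in the case of waves, and an open set $\OO$
in the case of clusters. On a torus we write
\[
N(\alpha,\beta]=\Tr\1_{(\alpha,\beta]}(|W|),
\]
with a subscript $L$ for the random medium on $\T_L$.

A measure $\mu'$ on $(0,2]\times\M$ is \emph{admissible} if its mass lies in
$[2^{-d}\lambda,\lambda]$. We write $\E_{\mu'}$ when the Poisson process has
intensity $dx\otimes\mu'$. For $z=(x,r,m)$, put $\eta^z=\eta+\delta_z$ and
$\Delta_zF=F(\eta^z)-F(\eta)$.

\subsection{Russo's formula}

Let $F$ be a function of the configuration on $\T_L$, bounded in absolute value
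by a polynomial in the number of points. Let $\mu_0,\mu_1$ be admissible and
$\mu_t=(1-t)\mu_0+t\mu_1$. Differentiating the series for $\E_{\mu_t}F$ term by
term gives (see \cite[Chapter 19]{LP})
\[
\frac{d}{dt}\E_{\mu_t}F=\int_{\T_L}\!\int\E_{\mu_t}[\Delta_{(x,r,m)}F]\,
(\mu_1-\mu_0)(dr,dm)\,dx .
\]
Hence, with $\|\cdot\|$ the total variation norm,
\begin{equation}\label{eq:russo}
|\E_{\mu_1}F-\E_{\mu_0}F|\le L^d\,\|\mu_1-\mu_0\|\,
\sup_{\mu',z}\E_{\mu'}|\Delta_zF| .
\end{equation}
The supremum is over admissible $\mu'$ and points $z$ with radius at most $2$.

\subsection{Finite speed of propagation}

To compare operators on different spaces, we identify $L^2(\T_\ell)$ with $L^2$ of
an open cube of side $\ell$ inside $\R^d$ or inside a larger torus.

\begin{lemma}\label{lem:speed}
There is $c_0\ge1$ with the following property. Let $W,W'$ come from two media
that agree on an open set $U$, which is a common cube if the two spaces differ.
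Suppose that $u\in L^2$ has compact support, whose closed
$c_0|t|$-neighbourhood lies in $U$. Then $\cos(tW)u=\cos(tW')u$.
\end{lemma}

\begin{proof}
Take $c_0=1+\Lambda\max_{|k|=1}\|D(k)\|$ for waves and $c_0=1$ for clusters. We
first check that supports spread at speed at most $c_0$. Let $\phi$ be real,
bounded and Lipschitz. For waves,
\[
e^\phi We^{-\phi}=W+iA^{-1/2}D(\nabla\phi)A^{-1/2},
\quad\text{so}\quad
\|e^\phi e^{-itW}e^{-\phi}\|\le e^{c_0|t|\Lip\phi}.
\]
For clusters, take $u\in H^1(\OO)$ and $u(t)=\cos(tW)u$. By Gr\"onwall's lemma,
the energy $\int_\OO e^{2\phi}(|\partial_tu|^2+|\nabla u|^2+|u|^2)$ grows by a
factor at most $e^{(2\Lip\phi+1)|t|}$. In both cases, choose
$\phi=\tau\min\{\dist(\cdot,\operatorname{supp}u),h\}$ with $h>c_0|t|$ and let
$\tau\to\infty$. This gives the claim, which extends to all $u$ by density.

Averaging $\cos(t'W)u$ against a smooth bump concentrated near $t'=0$, we may now
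assume that $u\in\mathrm{Dom}(W^2)$. Up to time $|t|$, the solution of
$\partial_t^2u=-W^2u$ stays supported in a compact subset of $U$. On such
functions $W^2$ and $W'^2$ have the same domain and the same action. We conclude
by uniqueness for the equation $\partial_t^2u=-W'^2u$.
\end{proof}

We use this as in \cite{CGT}. Let $\Phi(\omega)=\int\varphi(t)\cos(t\omega)\,dt$
with $\varphi\in L^1(\R)$, and let $\chi$ be the indicator of a bounded set whose
closed $c_0T$-neighbourhood lies in $U$. Then
\begin{equation}\label{eq:local}
\|(\Phi(W)-\Phi(W'))\chi\|\le2\int_{|t|>T}|\varphi(t)|\,dt .
\end{equation}

\begin{lemma}\label{lem:limit}
For every open $S\subset(a,b)$, $\ \nu(S)\le\liminf_{L\to\infty}\nu_L(S)$.
\end{lemma}

\begin{proof}
Let $Q=[0,1]^d$. By translation invariance,
$\nu_L(S)=\E\Tr[\1_Q\1_S(|W_L|)\1_Q]$. Build $W_L$ from the points of $\eta$ in
the centred cube of side $L$. Almost surely, on any fixed cube, the media of
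$W_L$ and $W$ agree for $L$ large. By \eqref{eq:local}, $h(|W_L|)u\to h(|W|)u$
for $u\in L^2(Q)$ and $h(\omega)=e^{-\kappa\omega^2}$, $\kappa>0$. By the
Stone--Weierstrass theorem this extends to all $h\in C_0([0,\infty))$. For
$h\ge0$, expand the trace in an orthonormal basis of $L^2(Q)$. Fatou's lemma
gives $\int h\,d\nu\le\liminf\int h\,d\nu_L$. Finally let $h\uparrow\1_S$.
\end{proof}

\subsection{A Weyl bound}

\begin{lemma}\label{lem:weyl}
Represent $\T_\ell$, $\ell\ge1$, by an open cube $K$, covered by a family
$\mathcal Q$ of unit cubes of a translate of $\Z^d$. For waves,
$N(0,\Omega]\le C\ell^d\Omega^d$ for all $\Omega>0$. For clusters, suppose that
each $\OO\cap K\cap Q$ is, up to a null set, a union of at most $M_Q$ open convex
subsets of $\OO$. Then for $\Omega\ge1$,
\begin{equation}\label{eq:weyl}
N(0,\Omega]\le C\,\Omega^d\sum_{Q\in\mathcal Q}(1+M_Q)^{1+d/2}.
\end{equation}
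\end{lemma}

Thus \eqref{eq:weyl} holds for waves too, with any numbers $M_Q\ge0$.

\begin{proof}
For waves, let $P=\1_{(0,\Lambda\Omega]}(|D|)$. Since the rank of $D(k)$ is
constant, its non-zero eigenvalues have modulus at least $c|k|$. By Fourier
series, $P$ has rank at most $C\ell^d\Omega^d$. Let $u\ne0$ lie in the range of
$\1_{(0,\Omega]}(|W|)$, and put $w=A^{-1/2}u$. As $u$ is orthogonal to
$\ker W=A^{1/2}\ker D$, we have $0<\|u\|\le\Lambda^{1/2}\dist(w,\ker D)$. Hence
\[
\|Dw\|=\|A^{1/2}Wu\|\le\Lambda\Omega\,\dist(w,\ker D),
\]
which forces $Pw\ne0$. So $u\mapsto Pw$ is injective, and the bound follows.

For clusters, cut each $Q$ into cubes of side
$1/\lceil\Omega\sqrt{d(1+M_Q)}\,\rceil$ and intersect them with the $M_Q$ convex
sets. The total number of pieces is at most the right-hand side of
\eqref{eq:weyl}. On a convex open set of diameter $h$, a function of mean zero
satisfies $\int|u|^2\le(h/\pi)^2\int|\nabla u|^2$ \cite{PW,Beb}. Almost every
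point of $Q$ lies in at most $M_Q$ pieces. Summing, we find
$\|\nabla u\|\ge\pi\Omega\|u\|$ whenever $u\in H^1(\OO)$ has mean zero on every
piece. The min--max principle concludes.
\end{proof}

\subsection{Geometry of the grains}

\begin{lemma}\label{lem:geom}
Let $\eta$ be a Poisson process on $\T_L$, $L\ge1$, with admissible intensity,
and let $z=(x,r,m)$ with $r\le2$. The following hold uniformly in these data.
\begin{itemize}
\item[(i)] The media of $\eta$ and $\eta^z$ agree outside a ball $B(x,R)$ of
$\T_L$, where $\P[R>t]\le Ce^{-ct^d}$.
\item[(ii)] For a unit cube $Q\subset\R^d$, let $M_Q$ be the number of grains of
$\eta$ meeting $Q$, plus the number of grains of $\eta^z$ meeting $Q$. Then
$\E M_Q^q\le C_q$ for every $q\ge1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In the Boolean model take $R=2$. In the Voronoi model the medium changes only
in the cell of $x$. Let $R\le\sqrt dL/2$ be the largest distance from $x$ to a
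point of this cell. If $R>t$, the cell contains a point $y$ with $|y-x|=t$, and
the open ball of radius $t$ around $y$ contains no point of $\eta$. Taking a
$t/2$-net of the sphere $\partial B(x,t)$, we see that one of $C$ deterministic
cubes of side $t/\sqrt d\le L$ is empty. This has probability at most
$Ce^{-ct^d}$.

(ii) Consider either configuration. Let $\rho\le\sqrt dL/2$ be the distance from
the centre of $Q$ to its nearest point, with $\rho=0$ if there is none. As above,
$\P[\rho\ge t]\le Ce^{-ct^d}$. A grain meeting $Q$ belongs to a point within
distance $\rho+\sqrt d+2$ of the centre. Let $Z_j$ be the number of points of the
periodic extension within distance $j+\sqrt d+3$. A unit cube contains at most
$1+\mathrm{Poisson}(\lambda)$ points, so $\|Z_j\|_{2q}\le C_q(j+1)^d$. The $q$-th
moment of the number of grains meeting $Q$ is therefore at most
$\sum_{j\ge0}\P[\rho\ge j]^{1/2}\,\E[Z_j^{2q}]^{1/2}\le C_q$.
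\end{proof}

By Lemma~\ref{lem:weyl}, for fixed $L$ the variable $N_L(0,b]$ is bounded by a
polynomial in the number of points, as \eqref{eq:russo} requires. Together with
Lemma~\ref{lem:geom}, it also gives
\begin{equation}\label{eq:mean}
\E N_L(0,b]\le CL^d .
\end{equation}

\section{Dilations: a key observation}\label{sec:key}

Dilating a medium by $s$ divides all its frequencies by $s$, whatever its
coefficients. Dilating a Poisson process only changes its intensity. The second
fact is classical in continuum percolation \cite{MR}; Manolescu and Santoro
\cite{MS} use it to exchange an enlargement of the grains for a change of
intensity. In spectral theory, Sznitman \cite{Szn} dilates a Poisson cloud to
prove deconcentration of the principal Dirichlet eigenvalue among hard obstacles.

For $s\in[1,2]$, let $\mu^{(s)}$ be $s^{-d}$ times the image of $\mu$ under
$(r,m)\mapsto(sr,m)$. This measure is admissible.

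\begin{lemma}\label{lem:scale}
For $L\ge1$, $s\in[1,2]$ and $0\le\alpha<\beta$,
\begin{equation}\label{eq:scale}
\E_\mu N_L(s\alpha,s\beta]=\E_{\mu^{(s)}}N_{sL}(\alpha,\beta].
\end{equation}
If the radii have density $g$, then $\|\mu^{(s)}-\mu\|\le C(s-1)$.
\end{lemma}

\begin{proof}
The map $(x,r,m)\mapsto(sx,sr,m)$ sends $\eta$ to a Poisson process on $\T_{sL}$
with intensity $dx\otimes\mu^{(s)}$. It dilates every grain by $s$ and preserves
its material. The new operator is thus unitarily equivalent to $s^{-1}W_L$, which
proves \eqref{eq:scale}. Next, extend $g$ by zero to $\R$, and let $|dg|$ be its
variation measure. Then
\[
\int_0^\infty|g(r/s)-g(r)|\,dr\le\int_0^\infty|dg|([r/s,r])\,dr
\le(s-1)\,|dg|([0,1]).
\]
As $\mu^{(s)}=\lambda s^{-d-1}g(r/s)\,dr\otimes\gamma$, the second claim follows.
\end{proof}

Identity \eqref{eq:scale} also changes the size of the torus. The next lemma
shows that this does no harm, because the resulting term telescopes when we
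average over $L$.

\begin{lemma}\label{lem:criterion}
Suppose that there is $C$ with the following property. For every open
$S\subset(a,b)$ there is a measurable function $G$, with $0\le G(L)\le CL^d|S|$,
such that for all $L\ge1$ and $1<s<2$,
\begin{equation}\label{eq:criterion}
\int_S\E N_L(\beta,s\beta]\,d\beta\le G(sL)-G(L)+C(s-1)L^d\psi(|S|).
\end{equation}
Then \eqref{eq:main} holds.
\end{lemma}

\begin{proof}
Let $S$ be open. We have
\[
\int_L^{2L}\big(G(s\ell)-G(\ell)\big)\frac{d\ell}\ell
\le\int_{2L}^{2sL}G(\ell)\frac{d\ell}\ell\le C(s-1)L^d|S| .
\]
Define the measure $\bar\nu=\int_L^{2L}\nu_\ell\,d\ell/\ell$. Integrate
\eqref{eq:criterion} over $\ell\in[L,2L]$ against $d\ell/\ell$, and divide by
$(s-1)L^d$. By Fubini's theorem,
\[
\int\frac{|S\cap[\omega/s,\omega)|}{s-1}\,\bar\nu(d\omega)\le C\psi(|S|).
\]
For $\omega\in S$ the integrand tends to $\omega\ge a$ as $s\downarrow1$. Fatou's
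lemma gives $\bar\nu(S)\le C\psi(|S|)$. Letting $L\to\infty$ and using
Lemma~\ref{lem:limit}, we obtain $\nu(S)\le C\psi(|S|)$. Both bounds extend to
Borel sets by the outer regularity of Lebesgue measure.
\end{proof}

\section{Proof of Theorems~\ref{thm:waves} and~\ref{thm:clusters}}
\label{sec:proofs}

In view of \eqref{eq:russo} and \eqref{eq:scale}, we need to know how many
eigenvalues one grain can push across a given frequency. Put $J=(a/4,a/2)$.

\begin{proposition}\label{prop:shift}
For $L\ge1$, admissible $\mu'$, $z=(x,r,m)$ with $r\le2$, and Borel
$S\subset(a,b)$,
\[
\E_{\mu'}\int_J\int_S\big|\Delta_zN_L(\alpha,\beta]\big|\,d\beta\,d\alpha
\le C\psi(|S|).
\]
\end{proposition}

We bound this spectral shift through singular values, following \cite{CHN} and
especially \cite{HKNSV}, where the factor $\log^d$ arises in the same way for
Schr\"odinger operators. Two changes are needed. Finite propagation speed
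replaces the Feynman--Kac formula. Also, a grain may move the kernel of $W$ in a
non-compact way, so we replace the heat semigroup by a function that vanishes at
zero:
\[
\Phi_\kappa(\omega)=\omega^2e^{-\kappa\omega^2}.
\]
This function is not monotone, which is the reason for the auxiliary variable
$\alpha$.

For a compact operator $X$, let $\sigma_1(X)\ge\sigma_2(X)\ge\dots$ be its
singular values. If $X$ is self-adjoint and $\tau>0$, let $n(\tau,X)$ be the
number of its eigenvalues above $\tau$. The first lemma is standard.

\begin{lemma}\label{lem:krein}
Let $X,Y$ be self-adjoint and of trace class. For every integer $k\ge0$ and Borel
set $I\subset(0,\infty)$,
\[
\int_I|n(\tau,X)-n(\tau,Y)|\,d\tau\le k|I|+\sum_{j>k}\sigma_j(X-Y).
\]
\end{lemma}

\begin{proof}
Write $X-Y=F+P_+-P_-$, where $F$ is self-adjoint of rank at most $k$, $P_\pm\ge0$
and $\Tr P_++\Tr P_-=\sum_{j>k}\sigma_j(X-Y)$. Adding $F$ changes $n(\tau,\cdot)$
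by at most $k$. Adding $P\ge0$ to a self-adjoint $Z$ does not decrease
$n(\tau,\cdot)$, and
\[
\int_0^\infty\big(n(\tau,Z+P)-n(\tau,Z)\big)\,d\tau=\Tr(Z+P)_+-\Tr Z_+\le\Tr P,
\]
since $\Tr Z_+=\max_{0\le\Pi\le1}\Tr(\Pi Z)$.
\end{proof}

Now consider two media on $\T_L$ that agree outside $B(x,R)$, with operators
$W,W'$. For an integer $T\ge1$, let $K_T$ be the open cube centred at $x$ of side
\[
\ell_T=2\lceil R+2c_0T+2\rceil .
\]
If $\ell_T<L$, restrict the two media to $K_T$, regard them as media on
$\T_{\ell_T}$, and call their operators $\widetilde W,\widetilde W'$. If
$\ell_T\ge L$, put $\widetilde W=W$ and $\widetilde W'=W'$.

\begin{lemma}\label{lem:rank}
Suppose that $|\widetilde W|$ and $|\widetilde W'|$ together have at most $k$
eigenvalues in $(0,T]$. Then, uniformly for $\kappa$ in a compact subset of
$(0,\infty)$,
\[
\sigma_{k+1}\big(\Phi_\kappa(W)-\Phi_\kappa(W')\big)\le Ce^{-cT^2}
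\quad\text{and}\quad
\sigma_{k+1}\big(\Phi_\kappa(W)\1_{B(x,R)}\big)\le Ce^{-cT^2}.
\]
\end{lemma}

\begin{proof}
We have $\Phi_\kappa(\omega)=\int\varphi_\kappa(t)\cos(t\omega)\,dt$ with
$|\varphi_\kappa(t)|\le Ce^{-ct^2}$. Let $\chi$ be the indicator of
$B(x,R+c_0T+1)$. By \eqref{eq:local} with $U=\T_L\setminus B(x,R)$,
\[
\|(\Phi_\kappa(W)-\Phi_\kappa(W'))(1-\chi)\|\le Ce^{-cT^2}.
\]
By \eqref{eq:local} with $U=K_T$, or trivially if $\ell_T\ge L$,
\[
\|(\Phi_\kappa(W)-\Phi_\kappa(\widetilde W))\chi\|\le Ce^{-cT^2}.
\]
Finally $\Phi_\kappa(0)=0$ and $\Phi_\kappa\le Ce^{-cT^2}$ on $[T,\infty)$. So
$\Phi_\kappa(\widetilde W)$ is within $Ce^{-cT^2}$ of
$\Phi_\kappa(\widetilde W)\1_{(0,T]}(|\widetilde W|)$. The last two statements
also hold for $W'$. Each operator in the lemma is therefore within $Ce^{-cT^2}$
of an operator of rank at most $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
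We may assume $|S|>0$. Let $W,W'$ be the operators of $\eta,\eta^z$, and take $R$
and $M_Q$ from Lemma~\ref{lem:geom}. By Lemma~\ref{lem:weyl}, $\Phi_\kappa(W)$
and $\Phi_\kappa(W')$ are of trace class, and Lemma~\ref{lem:rank} applies with
\[
k=k_T:=\Big\lceil CT^d\sum_{Q\subset\overline{K_T}}(1+M_Q)^{1+d/2}\Big\rceil,
\]
where $Q$ runs over the unit cubes of $x+\Z^d$. (If $\ell_T\ge L$, represent
$\T_L$ by the cube centred at $x$, which lies in $K_T$.) The sequence $k_T$ is
non-decreasing and tends to infinity. Splitting according to the value of
$\lfloor R\rfloor$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:geom} give
\begin{equation}\label{eq:kT}
\E_{\mu'}k_T\le CT^d\sum_{j\ge0}\P[R\ge j]^{1/2}(j+T)^d\le CT^{2d}.
\end{equation}

Next we change variables. For $0<\alpha<\beta$ put
\[
\kappa=\frac{\log\beta^2-\log\alpha^2}{\beta^2-\alpha^2},
\qquad\tau=\Phi_\kappa(\alpha)=\Phi_\kappa(\beta).
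\]
The derivative of $\Phi_\kappa$ is positive on $(0,\kappa^{-1/2})$ and negative
on $(\kappa^{-1/2},\infty)$. Hence
$\{\omega\ge0:\Phi_\kappa(\omega)>\tau\}=(\alpha,\beta)$, and
$N(\alpha,\beta]=n(\tau,\Phi_\kappa(W))$ unless $\beta$ is an eigenvalue of
$|W|$. The map $(\alpha,\beta)\mapsto(\kappa,\tau)$ is smooth and injective. Its
inverse is smooth by the implicit function theorem, because $\Phi_\kappa'$
vanishes at neither $\alpha$ nor $\beta$. So on the compact set
$\bar J\times[a,b]$ its Jacobian is bounded above and below, and $\kappa$ stays
in a compact subset of $(0,\infty)$. In particular the image of $J\times S$ has
area at most $C|S|$.

For each $\kappa$, apply Lemma~\ref{lem:krein} with $k=k_T$ to the corresponding
section of this image. By Lemma~\ref{lem:rank}, the singular values with index in
$(k_i,k_{i+1}]$ are at most $Ce^{-ci^2}$. Integrating over $\kappa$, we get
\[
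\int_J\int_S\big|\Delta_zN_L(\alpha,\beta]\big|\,d\beta\,d\alpha
\le Ck_T|S|+C\sum_{i\ge T}k_{i+1}e^{-ci^2}.
\]
By \eqref{eq:kT}, the expectation is at most $CT^{2d}|S|+Ce^{-c_1T^2}$ for some
$c_1>0$. It remains to choose
$T=\big\lceil(c_1^{-1}\log(e^d+1/|S|))^{1/2}\big\rceil$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:waves} and~\ref{thm:clusters}]
We verify \eqref{eq:criterion}. Let $S\subset(a,b)$ be open, and set
\[
F_L=\frac1{|J|}\int_J\int_SN_L(\alpha,\beta]\,d\beta\,d\alpha,
\qquad G(L)=\E_\mu F_L .
\]
By \eqref{eq:mean}, $0\le G(L)\le CL^d|S|$. For $\alpha\in J$, $\beta\in S$ and
$1<s<2$,
\[
N_L(\beta,s\beta]=N_L(s\alpha,s\beta]-N_L(\alpha,\beta]+N_L(\alpha,s\alpha].
\]
Take expectations, integrate over $\beta\in S$ and average over $\alpha\in J$. By
\eqref{eq:scale},
\begin{equation}\label{eq:split}
\int_S\E N_L(\beta,s\beta]\,d\beta
=\E_{\mu^{(s)}}F_{sL}-G(L)+\frac{|S|}{|J|}\int_J\E N_L(\alpha,s\alpha]\,d\alpha .
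\end{equation}
An eigenvalue $\omega$ contributes to the last integral only if $\omega\le a$,
and only for $\alpha\in[\omega/s,\omega)$. By \eqref{eq:mean}, the last term is
thus at most $C(s-1)L^d|S|$. For the first term, \eqref{eq:russo},
Lemma~\ref{lem:scale} and Proposition~\ref{prop:shift} give
\[
\E_{\mu^{(s)}}F_{sL}\le G(sL)+C(s-1)L^d\psi(|S|).
\]
Inserting both bounds in \eqref{eq:split} yields \eqref{eq:criterion}, and
Lemma~\ref{lem:criterion} concludes.
\end{proof}

\section{The remaining proof: identical inclusions}\label{sec:fixed}

When all radii equal $1$, the measures $\mu^{(s)}$ and $\mu$ are mutually
singular. We will instead shrink the dilated balls back to their original size
and use monotonicity. This requires the full counting function $N(0,\beta]$.

\begin{lemma}\label{lem:mono}
Let $A_0,A_1$ be two media for waves on $\T_L$, $L\ge1$, with counting functions
$N^0,N^1$.
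\begin{itemize}
\item[(i)] If $A_0\le A_1$, then $N^0(0,\beta]\le N^1(0,\beta]$ for all $\beta$.
\item[(ii)] If $A_0=A_1$ outside a ball of radius $1$, then
$\int_J|N^1(0,\alpha]-N^0(0,\alpha]|\,d\alpha\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $W^t$ be the operator of $A_t=(1-t)A_0+tA_1$. Its resolvent
$A_t^{1/2}(D-\zeta A_t)^{-1}A_t^{1/2}$ is analytic in $t$. By
Lemma~\ref{lem:weyl}, its non-zero spectrum is discrete and stays at distance at
least $c/L$ from zero. Locally in $t$, finite groups of eigenvalues and
orthonormal eigenvectors can therefore be chosen analytic
\cite[Chapter VII, \S3]{Kato}. So the positive eigenvalues
$\omega_1(t)\le\omega_2(t)\le\dots$ of $|W^t|$ are continuous and piecewise
analytic. Differentiating $Dw=\omega A_tw$ gives, for all but countably many $t$,
\[
\omega_j'=-\omega_j\,\langle w_j,(A_1-A_0)w_j\rangle,
\]
where the vectors $A_t^{1/2}w_j$ are corresponding orthonormal eigenvectors of
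$W^t$. This proves (i).

For (ii), let $\chi$ be the indicator of the ball. Since $\1_J\le C\Phi_1$,
\[
\int_J|N^1(0,\alpha]-N^0(0,\alpha]|\,d\alpha
\le\int_0^1\sum_j\1_J(\omega_j)\,|\omega_j'|\,dt
\le C\int_0^1\|\Phi_1(W^t)\chi\|_{\rm HS}^2\,dt .
\]
Apply Lemma~\ref{lem:rank} with $W=W'=W^t$ and $R=1$. By Lemma~\ref{lem:weyl} we
may take $k=\lceil CT^{2d}\rceil$. Hence
$\sigma_j(\Phi_1(W^t)\chi)\le Ce^{-cj^{1/d}}$, and the Hilbert--Schmidt norm is
at most $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Let $S\subset(a,b)$ be open. This time put $F_L=\int_SN_L(0,\beta]\,d\beta$ and
$G(L)=\E_\mu F_L$, so that again $0\le G(L)\le CL^d|S|$.

Under $\mu^{(s)}$ the balls have radius $s$. Shrinking them to radius $1$ gives a
Poisson process with intensity $dx\otimes s^{-d}\mu$. By the assumption on
$\mathsf a$, it can only increase $A$. Thus \eqref{eq:scale} and
Lemma~\ref{lem:mono}(i) give
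\[
\int_S\E N_L(\beta,s\beta]\,d\beta=\E_{\mu^{(s)}}F_{sL}-G(L)
\le\E_{s^{-d}\mu}F_{sL}-G(L).
\]
Write $N(0,\beta]=N(0,\alpha]+N(\alpha,\beta]$ and average over $\alpha\in J$. By
Lemma~\ref{lem:mono}(ii) and Proposition~\ref{prop:shift},
$\E_{\mu'}|\Delta_zF_{sL}|\le C\psi(|S|)$ for admissible $\mu'$ and points $z$ of
radius $1$. Only such points occur in Russo's formula between $s^{-d}\mu$ and
$\mu$. Therefore
\[
\E_{s^{-d}\mu}F_{sL}\le G(sL)+C(s-1)L^d\psi(|S|).
\]
This proves \eqref{eq:criterion}, and Lemma~\ref{lem:criterion} concludes.
\end{proof}

\section{Questions}\label{sec:questions}

The first question is whether the density of $\nu$ is locally bounded. The
logarithm enters only through Proposition~\ref{prop:shift}, so it would suffice
to prove that proposition with $|S|$ in place of $\psi(|S|)$. Spectral shift
functions of individual operators can be unbounded (see the discussion in
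\cite{HKNSV}), so the expectation would probably have to be used more seriously.

A second question concerns identical inclusions without the sign condition of
Theorem~\ref{thm:fixed}, such as glass spheres in air. Shrinking the balls then
moves the eigenvalues in the wrong direction for our argument.

Third, does Theorem~\ref{thm:clusters} hold for the Neumann Laplacian on the
vacant set of the Boolean model? That set is not locally a finite union of convex
sets, and a substitute for Lemma~\ref{lem:weyl} is needed.

Finally, we have not addressed Anderson localization. A Wegner estimate is one of
the two main inputs of multiscale analysis. Can the other one, an estimate at an
initial scale, be proved for a polycrystal of high contrast?

\end{document}
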